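\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand\vk{{\boldsymbol k}}
\newcommand\vq{{\boldsymbol q}}
\newcommand\vQ{{\boldsymbol Q}}
\newcommand\vx{{\boldsymbol x}}
\newcommand\vv{{\boldsymbol v}}
\newcommand\vxi{{\boldsymbol\xi}}
\newcommand\CC{{\cal C}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\one{{\bf 1}}

\begin{document}
\title{\bf The vertical part of the contour\\ in thermal diagrams\\ without self-energy insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued that the vertical branch of the thermal time path contributes only to vacuum diagrams and self-energy insertions, and that elsewhere the Bose factors $n(|k^o|)$ and $n(\omega_\vk)$ are interchangeable. I show that this is true at low orders and false in general.

For a massive scalar field with an even interaction and a momentum cutoff, in $d\ge3$ space dimensions, the contribution to a skeleton diagram is at most of order $|t_I|^{N-1-d}$, up to logarithms. Here $t_I$ is the initial time and $N$ is the maximal number of disjoint four-leg subdiagrams. Ladder diagrams attain this power, with an explicit coefficient, and for them the $n(\omega_\vk)$ rules give a wrong or divergent answer. In $3+1$ dimensions this happens at order seven in $\phi^4$ theory. In normal-ordered $\phi^6$ theory it happens at order eight and not before.
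\end{abstract}

\section{Introduction}

The time path of a field theory in equilibrium has two horizontal branches $\CC_1$, $\CC_2$, and a vertical branch $\CC_v$ running from $t_I$ to $t_I-i\beta$. The real-time formalism has indices for the first two only. Ni\'egawa \cite{Niegawa} argued that $\CC_v$ contributes nevertheless, and that it is accounted for by writing the Bose factors as $n(|k^o|)$ instead of $n(\omega_\vk)$. Gelis \cite{Gelis96} exhibited this contribution in self-energy insertions. Le Bellac and Mabilat \cite{LBM,Mabilat} derived the matrix rules from a regularization that respects the Kubo--Martin--Schwinger (KMS) condition. Their derivation does not single out the diagrams that need $\CC_v$.

That question was taken up by Gelis in \cite{Gelis99}. His answer is that only vacuum diagrams and self-energy insertions need it, and that the argument of the Bose factor matters only along a chain of self-energies. The reason given is that $\CC_v$ contributes only where a certain sum of on-shell energies vanishes, and that in all other diagrams this occurs on a set of momenta of zero measure.

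Later work has confirmed that $\CC_v$ cannot be dropped. The perturbative equilibrium state of Fredenhagen and Lindner \cite{FL} is reached from the free one when the interaction has compact spatial support, but in general not otherwise \cite{DFP,BDP,GPS}. The examples of failure worked out there are mass or self-energy insertions. Melo \cite{Melo} found a contribution of $\CC_v$ to the tree-level four-point function at exceptional momenta. None of this conflicts with the classification of \cite{Gelis99}.

My purpose is to show that this classification is incomplete, and to replace it by a quantitative criterion with an optimal exponent. I consider skeleton diagrams, which are precisely those that it declares free of any vertical contribution. Let $N$ be the maximal number of disjoint four-leg subdiagrams, and $d$ the dimension of space. If $N\le d$, the vertical part decouples and the two prescriptions agree. For $N=d+1$ there are diagrams with a finite, nonzero vertical contribution, and for every larger $N$ there are diagrams in which it grows like $|t_I|^{N-1-d}$. On these diagrams the $n(\omega_\vk)$ prescription fails, while the $n(|k^o|)$ prescription, applied to all lines, remains correct.

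The examples are ladders. Their pinch singularities at zero total momentum are well known \cite{Jeon}. The idea that they survive the integration over this momentum comes from the divergent ring collisions of kinetic theory \cite{DC,KO}; related long-time effects in field theory are discussed in \cite{Jakovac}. To my knowledge, the consequences for $\CC_v$ proved below are new.

Section \ref{sec:setting} defines the amplitudes, and section \ref{sec:energy} recalls the two prescriptions. Section \ref{sec:bound} gives the upper bound, and section \ref{sec:ladder} the asymptotics of the ladders. Section \ref{sec:rules} draws the consequences for the Feynman rules. Two technical points are treated in the appendices.

\section{Amplitudes and their vertical part}
\label{sec:setting}

I consider a real scalar field of mass $m>0$ in $d\ge3$ space dimensions, with an even polynomial interaction. The ultraviolet cutoff is a smooth radial function $\chi(\vk)$, positive for $|\vk|<\Lambda$ and zero otherwise. Set $\omega_\vk=\sqrt{\vk^2+m^2}$ and $n(E)=1/(e^{\beta E}-1)$ for $E$ of either sign. The contour propagator is
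\begin{equation}
G(z,z';\vk)=\sum_{E=\pm\omega_\vk}\frac{\chi(\vk)}{2E}\,e^{-iE(z-z')}\,\big[\theta_c(z-z')+n(E)\big].
\label{eq:G}
\end{equation}
It is symmetric in $z,z'$. Its values for $\theta_c=1$ and $\theta_c=0$ are written $G^>(z-z')$ and $G^<(z-z')=G^>(z-z'-i\beta)$. A vertex with coupling $g$ stands for $-ig\int_\CC dz\int d^d\vx$, and symmetry factors are omitted.

The external points have fixed positions and fixed real times $\le0$. The horizontal branches run between $t_I=-L$ and $0$. The amplitude $A$ of a diagram, computed on the whole path, does not depend on $L$; this follows from the KMS condition \cite[appendix A]{Gelis99}. Its \emph{vertical part} $A_v(L)$ is the sum of the terms with at least one vertex on $\CC_v$. The horizontal branches alone therefore give $A-A_v(L)$.

For a set $U$ of internal vertices, let $j(U)$ be the number of lines with exactly one end in $U$. This number is even. A nonempty set with $j=0$ is a vacuum diagram, and one with $j=2$ is a self-energy insertion. A diagram is a \emph{skeleton} if $j(U)\ge4$ for every nonempty $U$. I denote by $V$ the number of its internal vertices, and by $N$ the largest number of disjoint sets with $j(U)=4$.

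I write $\br{x}=1+|x|$, and $\lesssim$ for an inequality up to a constant independent of $L$ and of the regulator $\epsilon$ introduced below. A line is called \emph{regular} if it has the form $\sum_E e^{-iEt}\alpha_E(\vk)$, where $t={\rm Re}(z-z')$, $\alpha_E$ vanishes for $|\vk|\ge\Lambda$, and each $\vk$-derivative of $\alpha_E$ is bounded uniformly in all other variables. The propagator (\ref{eq:G}) is regular on the whole path. On the ball $|\vk|\le\Lambda$, the Hessian of $\omega_\vk$ is positive definite and $|\nabla\omega_\vk|\le v_\Lambda\equiv\Lambda/\sqrt{\Lambda^2+m^2}<1$. The standard stationary and non-stationary phase estimates \cite[section 7.7]{Hormander} then bound a regular line in position space by a constant times
\begin{equation}
\br{|t|+|\vx|}^{-d/2}\quad\mbox{everywhere},\qquad
\br{\vx}^{-p}\quad\mbox{for }|\vx|\ge|t|\mbox{ and any }p.
\label{eq:decay}
\end{equation}

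\section{The two prescriptions in Fourier space}
\label{sec:energy}

In the matrix formalism the horizontal branches are infinite, and the mass shell is given a width through $\delta_\epsilon(x)=\epsilon/[\pi(x^2+\epsilon^2)]$. Define
\begin{equation}
G^{\rm off}_\epsilon=\int dk^o\,\Big[\sum_{E=\pm\omega_\vk}\frac{\chi}{2E}\,\delta_\epsilon(k^o-E)\Big]\,e^{-ik^o(z-z')}\big[\theta_c(z-z')+n(k^o)\big].
\label{eq:off}
\end{equation}
The first bracket is odd in $k^o$, so it cancels the pole of $n$. Since $n(-x)=-1-n(x)$, this is the usual propagator with $n(|k^o|)$. The $n(\omega_\vk)$ prescription replaces $n(k^o)$ by $n(E)$ in each term, which for real times gives $G^{\rm on}_\epsilon=e^{-\epsilon|t|}G$.

Let $A^{\rm off}_\epsilon$ and $A^{\rm on}_\epsilon$ be the amplitudes obtained from the $2\times2$ rules with these propagators on all lines. Configurations whose latest point is an internal vertex cancel between $\CC_1$ and $\CC_2$, so the times may be restricted to $(-\infty,0]$.

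Let $\epsilon<\pi/(2\beta)$ and $\sigma={\rm sgn}\,t$. Moving the $k^o$ contour to ${\rm Im}\,k^o=-\sigma\pi/\beta$ gives
\begin{equation}
G^{\rm off}_\epsilon=\sum_E\frac{\chi}{2E}\,e^{-i(E-i\sigma\epsilon)(z-z')}\big[\theta_c+n(E-i\sigma\epsilon)\big]+O\big(\epsilon\,e^{-\pi|t|/\beta}\big).
\label{eq:shift}
\end{equation}
The remainder is supported in $|\vk|\le\Lambda$, and its $\vk$-derivatives obey the same bound. Hence, for real times,
\begin{equation}
\Delta_\epsilon\equiv G^{\rm off}_\epsilon-G^{\rm on}_\epsilon=\epsilon\,e^{-\epsilon|t|}\sum_Ee^{-iEt}\alpha_E ,
\label{eq:Delta}
\end{equation}
where the sum is a regular line, and $\alpha_E\to-i\sigma\chi\,n'(E)/(2E)$ when $\epsilon\to0$ and $|t|\to\infty$.

I shall need the fact that, for every diagram without a vacuum part,
\begin{equation}
A^{\rm off}_\epsilon=A+O(\epsilon).
\label{eq:exact}
\end{equation}
In substance this is the result of \cite{LBM,Mabilat}, and the proof is short. The integrand of (\ref{eq:off}) satisfies KMS for each $k^o$, so the full contour amplitude built from $G^{\rm off}_\epsilon$ is independent of $L$. By (\ref{eq:shift}), its vertical part is $O(L^Ve^{-\epsilon L})$, because every vertex is connected to an external point and all momenta are bounded. Taking $L\to\infty$ shows that this amplitude equals $A^{\rm off}_\epsilon$. Evaluating it instead at a fixed $L$, where $G^{\rm off}_\epsilon-G=O(\epsilon)$ uniformly, gives (\ref{eq:exact}).

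\section{Diagrams in which the vertical part decouples}
\label{sec:bound}

\begin{theorem}
\label{th:bound}
For every skeleton diagram, as $L\to\infty$,
\begin{equation}
|A_v(L)|\lesssim L^{N-1-d}(\log L)^V .
\label{eq:bound}
\end{equation}
If $N\le d$, then also $A^{\rm on}_\epsilon=A+O(\epsilon|\log\epsilon|^{V+1})$.
\end{theorem}

\begin{proof}
The method is a long-distance version of the power counting of Weinberg and Hepp \cite{WH}. Replace each line by the first bound in (\ref{eq:decay}) if $|\vx|\le L$, and by the second otherwise. Let $I(L)$ be the integral of their product over the configurations with all times in $[-L,0]$ and at least one time in $[-L,-L+1]$. The bounds change by a bounded factor under a unit shift of time, so $|A_v(L)|\lesssim I(L)$. For the same reason the external points may be merged into one root at the origin.

Configurations with a line of spatial length greater than $L$ contribute less than any power of $L$, as one sees by integrating along a spanning tree that contains this line. In the other configurations all distances are $O(L)$.

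Take a minimal spanning tree of the $V+1$ points for the Euclidean distance in ${\mathbb R}^{1+d}$. For each of its edges $e$, let $i_e\ge0$ be the least integer such that the length of $e$ is at most $2^{i_e}$. A tree together with these integers defines a sector, and there are $O((\log L)^V)$ sectors. The tree path from the root to a vertex at time near $-L$ has an edge of length $\gtrsim L$. Thus $i_*=\max i_e$ satisfies $L\lesssim2^{i_*}\lesssim L$.

For $0\le i<i_*$, the edges with $i_e\le i$ group the points into clusters. Let $c_i\ge1$ be the number of clusters not containing the root, which is also the number of edges with $i_e>i$. Let $l_i$ be the number of lines joining different clusters. By minimality of the tree, points in different clusters are more than $2^i$ apart. The integrand is therefore $\lesssim\prod_i2^{-dl_i/2}$.

Use the tree edges as integration variables. The condition on the early vertex confines the time component of the long edge found above to a unit interval. So the volume of the sector is $\lesssim L^{-1}\prod_i2^{(d+1)c_i}$, and its contribution is
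\begin{equation}
\lesssim L^{-1}\prod_{0\le i<i_*}2^{D_i},\qquad D_i=(d+1)c_i-\frac d2\,l_i .
\end{equation}
Let $U$ run over the clusters not containing the root, and let $U_*$ be their union. Since $2l_i=j(U_*)+\sum_Uj(U)$,
\begin{equation}
D_i=-\frac d4\,j(U_*)+\sum_U\Big(d+1-\frac d4\,j(U)\Big).
\end{equation}
In a skeleton the first term is at most $-d$. A cluster adds $1$ if $j(U)=4$, and at most $1-d/2<0$ otherwise. Hence $D_i\le N-d$, and $I(L)\lesssim L^{N-1-d}(\log L)^V$.

For the second statement, expand $A^{\rm off}_\epsilon-A^{\rm on}_\epsilon$ in powers of $\Delta_\epsilon$. Each term has regular lines and at least one factor $\epsilon$. If the earliest vertex is at time $-\ell$, the damping factors along a path from it to an external point give $O(e^{-\epsilon\ell})$. For $N\le d$ the difference is thus
\[
\lesssim\epsilon\sum_{\ell\ge2}e^{-\epsilon\ell}\,\ell^{-1}(\log\ell)^V\lesssim\epsilon|\log\epsilon|^{V+1},
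\]
and (\ref{eq:exact}) completes the proof.
\end{proof}

\section{Diagrams in which the vertical part survives}
\label{sec:ladder}

\subsection{The ladders}

Fix an even $r\ge2$ and the interaction $\phi^{r+2}$, with coupling $g$. Two rails join $x_1$ to $x_3$ and $x_2$ to $x_4$, all four points being at time $0$. Along the rails come $a$ rungs, a core, and $b$ more rungs (figure \ref{fig:ladder}). I set $M=a+b$.

A \emph{rung} consists of two vertices, one on each rail, joined by $r$ lines. For $r=2$ the \emph{core} is a single vertex through which both rails pass. For $r\ge4$ it consists of two vertices joined by $r$ lines, one receiving the two rails from the left and the other the two rails from the right.

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(112,22)
\put(8,19){\line(1,0){22}}\put(8,3){\line(1,0){22}}
\put(30,19){\line(2,-1){32}}\put(30,3){\line(2,1){32}}
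\put(62,19){\line(1,0){42}}\put(62,3){\line(1,0){42}}
\put(30,11){\oval(5,16)}\put(62,11){\oval(5,16)}\put(83,11){\oval(5,16)}
\put(30,19){\circle*{1.6}}\put(30,3){\circle*{1.6}}
\put(62,19){\circle*{1.6}}\put(62,3){\circle*{1.6}}
\put(83,19){\circle*{1.6}}\put(83,3){\circle*{1.6}}
\put(46,11){\circle*{1.6}}\put(42.5,5){core}
\put(2,18){$x_1$}\put(2,2){$x_2$}\put(106,18){$x_3$}\put(106,2){$x_4$}
\end{picture}
\caption{The ladder with $r=2$, $a=1$, $b=2$.\label{fig:ladder}}
\end{figure}

These diagrams are skeletons. Indeed, a set of vertices that meets both rails cuts each of them at least twice. A set that meets only one cuts it at least twice, and also cuts the $r$ lines of a rung. For $r=2$ the order is $V=2M+1$. For $r\ge4$ it is $V=2M+2$, and $N=M+1$, since the rungs and the core have four legs while a single vertex has more.

The result involves functions on the two sheets $E=\pm\omega_\vk$ of the mass shell. Let $(\cdot,\cdot)$ be the scalar product of $L^2(\mu)$, and set
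\begin{equation}
d\mu=\sum_{E=\pm\omega_\vk}\frac{\chi^2}{4\omega_\vk^2}\frac{d^d\vk}{(2\pi)^d},\qquad
u(E)=\frac1{2\sinh(\beta E/2)},\qquad \vv=\frac{\vk}{E}.
\end{equation}
Note that $u^2=n(1+n)$. Let $\Gamma$ be the operator on $L^2(\mu)$ with kernel $\widehat\Gamma(E-E',\vk-\vk')$, where
\begin{equation}
\widehat\Gamma(p^o,{\boldsymbol p})=\int d\tau\,d^d\vxi\;e^{ip^o\tau-i{\boldsymbol p}\cdot\vxi}\,\big[G^>(\tau-i\beta/2;\vxi)\big]^r .
\end{equation}
It is bounded (appendix \ref{app:positive}). With $s_j\ge0$ and $s_0+\dots+s_a=1$, define
\begin{equation}
F_a(\vQ;\vxi)=g^{2a}\int ds_1\cdots ds_a\,\Big(u\cos(\vk\cdot\vxi),\;e^{-is_0\vv\cdot\vQ}\,\Gamma\,e^{-is_1\vv\cdot\vQ}\cdots\Gamma\,e^{-is_a\vv\cdot\vQ}\,u\Big).
\label{eq:F}
\end{equation}
Finally, define the effective coupling of the core by
\begin{equation}
\lambda=g\quad(r=2),\qquad
\lambda=-g^2\int_0^\beta d\sigma\int d^d\vx\,\big[G^>(-i\sigma;\vx)\big]^r\quad(r\ge4).
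\end{equation}
It is nonzero, since $G^>(-i\sigma;\vx)$ is real and $r$ is even.

\begin{theorem}
\label{th:ladder}
For $M\ge d$, the vertical part of the ladder is
\begin{equation}
A_v(L)=L^{M-d}\,[c+o(1)],
\end{equation}
where
\begin{equation}
c=-\beta\lambda\int\frac{d^d\vQ}{(2\pi)^d}\,F_a(\vQ;\vx_1-\vx_2)\,F_b(\vQ;\vx_3-\vx_4).
\label{eq:c}
\end{equation}
The coefficient $c$ is nonzero in the following cases:

(i) $a=0$, $\vx_3=\vx_4$, and $\vx_1-\vx_2$ lies in a certain nonempty open set;

(ii) $a=b$, $\vx_1=\vx_2$ and $\vx_3=\vx_4$.
\end{theorem}

The next two subsections derive (\ref{eq:c}). Appendix \ref{app:positive} shows that $c\ne0$.

\subsection{Reduction to a single vertical block}

Call the rungs, the core and the two pairs of external points \emph{blocks}, and number them $0,\dots,M+2$. The two lines between consecutive blocks form a \emph{segment}. All segments carry the same total momentum $\vq$, with $|\vq|\le2\Lambda$. Let $\vxi$ be the spatial separation of the rails. At fixed times, and apart from the vertex factors, the spatial integrations give
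\begin{equation}
\int\frac{d^d\vq}{(2\pi)^d}\,e^{i\vq\cdot(\vx_2-\vx_4)}K(\vq),\qquad
K=\br{\delta_{\vx_1-\vx_2}|\,S_0B_1S_1\cdots B_{M+1}S_{M+1}\,|\delta_{\vx_3-\vx_4}},
\label{eq:chain}
\end{equation}
with the following operators on $L^2(d^d\vxi)$.

\begin{itemize}
\item A segment with end times $z,w$ on one rail and $z',w'$ on the other is the Fourier multiplier $S=G(z,w;\vk)\,G(w',z';\vk-\vq)$.
\item A rung with times $w,w'$ is the multiplication by $G(w,w';\vxi)^r$.
\item The core is $|\delta_0\rangle\langle\delta_0|$. For $r\ge4$ this is multiplied by $\Pi(w,w';\vq)$, the spatial Fourier transform of $G^r$ between its two vertices.
\end{itemize}

Inserting (\ref{eq:G}) in $S$ gives two energies, $E=\pm\omega_\vk$ and $E'=\pm\omega_{\vk-\vq}$. I call \emph{slow} the part where they have the same sign, and \emph{fast} the rest.

A block is \emph{pinned} if it has a vertex on $\CC_v$; the other internal blocks are \emph{free}. Let $t_j$ be the real time of one vertex of block $j$, with $t_j=-L$ if it is pinned. Let $\tau_j$ be the real time difference between its two vertices (zero if it has only one). Put $\kappa=(M+1)/(M+2)$. Appendix \ref{app:bound} proves that, for regular lines and some $\nu>1$,
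\begin{equation}
|K(\vq)|\lesssim\prod_j\br{\tau_j}^{-\nu}\;\prod_{j=0}^{M+1}\br{(t_j-t_{j+1})\vq}^{-\kappa}.
\label{eq:major}
\end{equation}
It also shows that the fast part of segment $j$ obeys this bound with its factor replaced by $\br{t_j-t_{j+1}}^{-\kappa}$.

The $\tau_j$ integrals converge. For the $t_j$ integrals I use $\int_{-L}^Ldt\,\br{t\vq}^{-\kappa}\lesssim L\br{L\vq}^{-\kappa}$. The pinned blocks cut the chain into runs of free blocks. Each of the two outer runs goes from time $0$ to time $-L$, and so contains a segment of duration $\gtrsim L$. Taking the other durations as variables, an outer run with $f$ free blocks gives $L^f\br{L\vq}^{-\kappa(f+1)}$. An inner run gives $L^f\br{L\vq}^{-\kappa f}$, once the factor of one segment is dropped. With $P\le M$ free blocks in all, the time integrals are therefore bounded by
\begin{equation}
L^P\br{L\vq}^{-\kappa(P+2)}\lesssim L^{M-(1-\kappa)(M-P)}\,\br{L\vq}^{-M-1},
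\label{eq:runs}
\end{equation}
where I used $\br{L\vq}\lesssim L$.

Since $M+1>d$, the $\vq$ integral gives a factor $L^{-d}$. Terms with two or more pinned blocks are thus $o(L^{M-d})$. In the terms with one pinned block, set $t_j=L\theta_j$ and $\vq=\vQ/L$, which extracts the factor $L^{M-d}$. The right side of (\ref{eq:major}) becomes an integrable function independent of $L$. By dominated convergence, the limit may be taken at fixed $\vQ$, $\tau_j$ and distinct $\theta_j$. The fast parts vanish in this limit.

\subsection{The limit}
\label{sec:limit}

Consider a segment of duration $Ls$, with $z,z'$ on the later block and $w,w'$ on the earlier one. The contour ordering of its ends depends only on the branches of $w$ and $w'$. Since $E-E'=\vv\cdot\vq+O(\vq^2)$, its slow part converges, uniformly in $\vk$, to
\begin{equation}
\sum_E\frac{\chi^2}{4\omega_\vk^2}\,e^{-is\vv\cdot\vQ}\,e^{-iE(z-z')}\,e^{iE(w-w')}\,W,
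\label{eq:segment}
\end{equation}
with
\begin{equation}
W=\big(n(E)+\one_{w\in\CC_1}\big)\big(n(E)+\one_{w'\notin\CC_1}\big).
\label{eq:W}
\end{equation}
The sums over branches can now be done block by block.

\medskip\noindent{\it The core.} Here both rails end on the same vertex. If the core is the earlier block, then $w=w'$ and $W=u^2$ on all three branches. The limiting segments therefore do not depend on where the vertices of the core lie on the path.

For $r=2$, the two horizontal branches cancel and $\CC_v$ gives $(-ig)(-i\beta)$. For $r\ge4$, the terms with both vertices horizontal cancel by $\Pi^{11}+\Pi^{22}=\Pi^{12}+\Pi^{21}$. Those with one horizontal vertex cancel because $\Pi$ then does not depend on its branch. Those with both vertices on $\CC_v$ give $-\beta\lambda$. In either case \emph{the pinned block must be the core, and it gives the factor $-\beta\lambda$}.

\medskip\noindent{\it The rungs.} Put $B^\gtrless=(G^\gtrless)^r$ and $\tau=w-w'$. The branch pairs $(1,1)$, $(2,2)$, $(1,2)$, $(2,1)$ have signs $+,+,-,-$. In a segment leading to a later block they have weights $W=u^2$, $u^2$, $(1+n)^2$, $n^2$. Moreover $B^{12}=B^<$, $B^{21}=B^>$ and $B^{11}+B^{22}=B^>+B^<$. Shifting the $\tau$ contour shows that the Fourier transforms are
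\begin{equation}
\widehat B^{\gtrless}(p^o,{\boldsymbol p})=e^{\pm\beta p^o/2}\,\widehat\Gamma(p^o,{\boldsymbol p}).
\label{eq:kms}
\end{equation}
There are three cases.

(a) The rung is later than both its neighbors. Neither segment depends on its branches, and the sum $B^{11}+B^{22}-B^{12}-B^{21}$ vanishes.

(b) The rung is earlier than both its neighbors, the two segments having energies $E$ and $E'$. Let $X=n(E)n(E')$ and $Y=(1+n(E))(1+n(E'))$. The sum is
\begin{equation}
XY(B^>+B^<)-Y^2B^<-X^2B^>=(Y-X)(XB^>-YB^<).
\end{equation}
The $\tau$ integral evaluates it at $p^o=E+E'$. It vanishes by (\ref{eq:kms}), because $Y=e^{\beta(E+E')}X$.

(c) The rung lies between a later segment of energy $E$ and an earlier one of energy $E'$. Now $p^o=E-E'$, and with $n=n(E)$ the factor is
\begin{align}
&(-ig)^2\big[u^2(\widehat B^>+\widehat B^<)-(1+n)^2\widehat B^<-n^2\widehat B^>\big]\nonumber\\
&\qquad=g^2\big[(1+n)\widehat B^<-n\widehat B^>\big]=g^2\,\frac{u(E)}{u(E')}\,\widehat\Gamma .
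\end{align}

By (a) and (b), the times must increase from the core towards both ends. By (c), each rung then acts as $g^2u\Gamma u^{-1}$, and the segment next to the core supplies $u^2$. The factors of $u$ telescope, and each half of the chain becomes (\ref{eq:F}). The plane wave $e^{\pm i\vk\cdot\vxi}$ at the external end has been replaced by a cosine, using the symmetry $(E,\vk)\to(-E,-\vk)$. This proves (\ref{eq:c}).

\subsection{Consequences}

For $r\ge4$ one has $M-d=N-1-d$, so the power in (\ref{eq:bound}) is optimal for every $N\ge d+1$. The criterion can also be expressed in terms of the order $V$. One always has $N\le V$. If the vertices have six legs or more and no line joins a vertex to itself, a four-leg set needs at least two vertices, and $N\le V/2$. Taking $M=d$ in Theorem \ref{th:ladder} gives the following.

\begin{corollary}
In $\phi^4$ theory, $A_v(L)\to0$ for all skeletons of order at most $d$, but not for all those of order $2d+1$. In $\phi^6$, $\phi^8,\dots$ theory, normal ordered with respect to the free thermal state, the lowest order at which $A_v(L)$ fails to tend to zero for some skeleton is exactly $2d+2$.
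\end{corollary}

One can now see why the zero-measure argument of \cite{Gelis99} fails. The set $\vq=0$ has zero measure, but around it the vertical part forms a peak of height $L^M$ and width $1/L$. For $M=d$ this peak has a finite integral, independent of $t_I$.

The effect is not confined to exceptional external momenta. In case (ii) with $r=2$, add a line between $x_1$ and $x_3$. The result is a one-particle irreducible $\phi^4$ self-energy without insertions, taken at equal times, in which $\vq$ is a loop momentum. At external momentum $\boldsymbol p$, the exponential in (\ref{eq:chain}) is replaced by $G(0,0;{\boldsymbol p}-\vq)$. The same proof gives the vertical part $L^{M-d}[c\,G(0,0;{\boldsymbol p})+o(1)]$, up to the couplings of the two end vertices. For $d=3$ and $a=b=2$, it grows linearly with $L$ for every $|{\boldsymbol p}|<\Lambda$.

\section{Effect on the real-time Feynman rules}
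\label{sec:rules}

I now show that the $n(\omega_\vk)$ rules miss exactly the contribution found above.

\begin{theorem}
\label{th:rules}
For the ladder with $M\ge d$, as $\epsilon\to0$,
\begin{equation}
A^{\rm on}_\epsilon=A-(M-d)!\,(4\epsilon)^{d-M}\,[c+o(1)],
\end{equation}
with $c$ given by (\ref{eq:c}). When $c\ne0$, the $n(\omega_\vk)$ rules therefore converge to the wrong value $A-c$ for $M=d$, and diverge for $M>d$.
\end{theorem}

\begin{proof}
By (\ref{eq:exact}) it is enough to compute $A^{\rm off}_\epsilon-A^{\rm on}_\epsilon$, which I expand in powers of $\Delta_\epsilon$. All blocks are now horizontal. Let $-\ell$ be the smallest $t_j$, and apply (\ref{eq:runs}) with the corresponding block in the role of the pinned one, so that $P=M$. By (\ref{eq:Delta}), a term with $h$ lines $\Delta_\epsilon$ is
\[
\lesssim\epsilon^h\int_0^\infty d\ell\,e^{-\epsilon\ell}\ell^{M-d}\lesssim\epsilon^{h-1+d-M}.
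\]
Only $h=1$ matters. After the rescaling $t_j=\theta_j/\epsilon$, $\vq=\epsilon\vQ$, the same estimate provides an integrable majorant. The limit is then taken as in section \ref{sec:limit}. An unmodified segment of duration $s/\epsilon$ tends to (\ref{eq:segment}) multiplied by $e^{-2s}$.

The sum over the branches of the core vanishes as before, unless $\Delta_\epsilon$ lies in a segment whose earlier block is the core. (The identity $\Pi^{11}+\Pi^{22}=\Pi^{12}+\Pi^{21}$ still holds when $\Pi$ contains $\Delta_\epsilon$.) In such a segment, by (\ref{eq:Delta}), either the first factor of (\ref{eq:W}) is replaced by $-i\epsilon n'(E)$ or the second by $+i\epsilon n'(E)$. The sum of the two possibilities replaces $W$ by
\begin{equation}
i\epsilon\,n'(E)\,\big(\one_{w\in\CC_1}-\one_{w\in\CC_2}\big),\qquad n'=-\beta u^2 .
\end{equation}
The two branches of $w$ now add instead of cancelling. For $r=2$ they multiply the vertex factor $-i\lambda$. For $r\ge4$, summing over the branch and the relative time of the other vertex of the core gives, for either branch of $w$,
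\[
(-ig)^2\int_0^\infty d\tau\,\big[\Pi^>(\tau;0)-\Pi^>(\tau-i\beta;0)\big]=-i\lambda
\]
by Cauchy's theorem. In both cases the core and this weight give $(-i\lambda)(2i\epsilon n')=2\epsilon(-\beta\lambda)u^2$. This is $2\epsilon$ times the factor of the pinned core in section \ref{sec:limit}.

The rungs see unmodified weights, so (a), (b) and (c) apply. The core is therefore the earliest block, at time $-\ell$, and the times increase from it towards both ends. There are two choices for the modified segment, and the total damping is $e^{-4\epsilon\ell}$. The remaining integrations are those that gave $c\,\ell^{M-d}$. Hence
\[
A^{\rm off}_\epsilon-A^{\rm on}_\epsilon=[c+o(1)]\int_0^\infty4\epsilon\,d\ell\;e^{-4\epsilon\ell}\,\ell^{M-d},
\]
which is the stated result.
\end{proof}

\section{Concluding remarks}

The classification of \cite{Gelis99} is correct for skeletons with at most $d$ disjoint four-leg subdiagrams, and this number cannot be increased. Beyond it, the absence of self-energy insertions guarantees neither that $\CC_v$ decouples nor that $n(\omega_\vk)$ may be used. The $n(|k^o|)$ rule remains valid when it is applied to all lines, with the width removed after the loop integrations. Its validity on these diagrams rests on (\ref{eq:exact}), since a reduction to chains of self-energies does not cover them.

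The theorems concern individual diagrams, but no general cancellation between diagrams can restore the classification. Give each line of a ladder its own field, all with the same mass, and each vertex its own coupling. The ladder is then the entire coefficient of the product of these couplings in a four-point function. I have not studied the sum of all skeletons of a given order in a theory with a single field.

The proofs assume a positive mass and a fixed ultraviolet cutoff. In pure $\phi^4$ theory they place the first failing order between $d+1$ and $2d+1$, that is between four and seven in $3+1$ dimensions. They do not determine it, because the proof of Theorem \ref{th:bound} ignores oscillations and counts every quartic vertex as a possible factor $L$.

\appendix

\section{Uniform bound on the ladder}
\label{app:bound}

Here I prove (\ref{eq:major}). Fix $\kappa'$ with $\kappa<\kappa'<1$, and attach to block $j$ the weight $\varrho_j(\vxi)=1+|\tau_j|+|\vxi|$. The segments vanish for $|\vk|>\Lambda$. Each $\delta$ in (\ref{eq:chain}) may therefore be replaced by a translate of a fixed Schwartz function whose Fourier transform equals $1$ on that ball. The two end vectors then have finite weighted norms.

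For a rung, (\ref{eq:decay}) and $r\ge2$ give $|G^r|\lesssim\varrho_j^{-d}$. For a core with $r\ge4$, they give $|\Pi|\lesssim\br{\tau_j}^{d-rd/2}\le\br{\tau_j}^{-d}$. So every internal block satisfies
\begin{equation}
\|\varrho_j^{\kappa'}B_j\varrho_j^{\kappa'}\|\lesssim\br{\tau_j}^{-\nu},\qquad\nu=d-2\kappa'>1 .
\label{eq:block}
\end{equation}

Consider now segment $j$, and let $t=t_j-t_{j+1}$. For $R,R'\in\{1,2,4,\dots\}$, let $\one_R$ and $\one'_{R'}$ be the indicator functions of $R\le\varrho_j<2R$ and $R'\le\varrho_{j+1}<2R'$. The kernel of $\one_RS_j\one'_{R'}$ is a sum of integrals $\int d^d\vk\,\alpha\,e^{i\Phi}$. Here $\alpha$ is smooth, with bounded derivatives, and is supported where $|\vk|,|\vk-\vq|\le\Lambda$. The phase is
\[
\Phi=\pm t\,(\omega_\vk\mp\omega_{\vk-\vq})+\Phi_1 ,
\]
with the difference of energies for the slow part and their sum for the fast part. All derivatives of $\Phi_1$ are $O(R+R')$. Let $C$ be a large constant.

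For the slow part, strict convexity gives $|\nabla\omega_\vk-\nabla\omega_{\vk-\vq}|\gtrsim|\vq|$, while all derivatives of $\omega_\vk-\omega_{\vk-\vq}$ are $O(|\vq|)$. If $|t\vq|\ge CRR'$, then $d$ integrations by parts bound the kernel by $|t\vq|^{-d}$. The Hilbert--Schmidt norm is then $\lesssim(RR')^{d/2}|t\vq|^{-d}\lesssim RR'/|t\vq|$.

For the fast part, if $|t|\ge CRR'$, the Hessian of $\Phi/t$ is uniformly definite. Stationary phase bounds the kernel by $|t|^{-d/2}$, and the Hilbert--Schmidt norm by $(RR'/|t|)^{d/2}\lesssim RR'/|t|$.

In the remaining cases the operator norm is $O(1)$, because the multiplier is bounded. The norms of the slow and fast pieces are thus always $\lesssim(RR'/\br{t\vq})^\kappa$ and $\lesssim(RR'/\br{t})^\kappa$ respectively. Summing over $R,R'$ with the weights $(RR')^{-\kappa'}$ gives
\begin{equation}
\|\varrho_j^{-\kappa'}S_j^{\rm slow}\varrho_{j+1}^{-\kappa'}\|\lesssim\br{t\vq}^{-\kappa},\qquad
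\|\varrho_j^{-\kappa'}S_j^{\rm fast}\varrho_{j+1}^{-\kappa'}\|\lesssim\br{t}^{-\kappa}\lesssim\br{t\vq}^{-\kappa}.
\end{equation}
Multiplying these bounds and (\ref{eq:block}) along the chain proves (\ref{eq:major}).

The same estimates apply to the half chain between an external end and the core. Passing to the limit, they give
\begin{equation}
|F_a(\vQ;\vxi)|\lesssim\br{\vQ}^{-\kappa(a+1)},\qquad |F_b(\vQ;\vxi)|\lesssim\br{\vQ}^{-\kappa(b+1)} .
\label{eq:Fdecay}
\end{equation}

\section{The coefficient does not vanish}
\label{app:positive}

For $f\in L^2(\mu)$ set $\tilde f(\tau,\vxi)=\int d\mu\,e^{-iE\tau+i\vk\cdot\vxi}f$. Then
\begin{equation}
(f,\Gamma f)=\int d\tau\,d^d\vxi\;\big[G^>(\tau-i\beta/2;\vxi)\big]^r\,|\tilde f(\tau,\vxi)|^2 ,
\end{equation}
where
\[
G^>(\tau-i\beta/2;\vxi)=\int\frac{d^d\vk}{(2\pi)^d}\,\frac{\chi\,u(\omega_\vk)}{\omega_\vk}\cos(\omega_\vk\tau)\cos(\vk\cdot\vxi).
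\]
By Plancherel's theorem in $\vxi$ and (\ref{eq:decay}), $\Gamma$ is bounded. The last function is real, real-analytic and positive at the origin, so its even power is positive almost everywhere. Hence $\Gamma\ge0$. Also $(u,\Gamma u)>0$, since $\tilde u$ does not vanish identically. The spectral theorem now gives, for every $a$,
\begin{equation}
F_a(0;0)=\frac{g^{2a}}{a!}\,(u,\Gamma^au)>0 .
\label{eq:pos}
\end{equation}
The kernel $\widehat\Gamma$ is real and even in $\boldsymbol p$. Complex conjugation and the reflection $\vk\to-\vk$ then show that the continuous function $F_a$ is real and even in $\vQ$.

In case (ii), the integrand of (\ref{eq:c}) is $F_a(\vQ;0)^2$. So $c\neq0$ by (\ref{eq:pos}).

In case (i), $F_M(\vQ;0)$ is integrable by (\ref{eq:Fdecay}), because $\kappa(M+1)>M\ge d$. Its Fourier transform
\[
\check F(\vv)=\int\frac{d^d\vQ}{(2\pi)^d}\,e^{-i\vv\cdot\vQ}F_M(\vQ;0)
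\]
is therefore continuous and even. By (\ref{eq:F}), $F_M$ is entire in $\vQ$ and bounded by a constant times $e^{v_\Lambda|{\rm Im}\,\vQ|}$. The Paley--Wiener theorem \cite[Theorem 7.3.1]{Hormander} shows that $\check F$ is supported in $|\vv|\le v_\Lambda$. Its integral is $F_M(0;0)>0$, so it is nonzero somewhere in the open ball $|\vv|<v_\Lambda$. Now (\ref{eq:c}) reads
\begin{equation}
c=-2\beta\lambda\int\frac{d^d\vk}{(2\pi)^d}\,\frac{\chi^2u^2}{4\omega_\vk^2}\,\check F(\vk/\omega_\vk)\,\cos\big(\vk\cdot(\vx_1-\vx_2)\big).
\end{equation}
The velocity $\vk/\omega_\vk$ covers that open ball as $\vk$ ranges over $|\vk|<\Lambda$, where $\chi>0$. Thus $c$, as a function of $\vx_1-\vx_2$, is the Fourier transform of a nonzero, even, continuous function of compact support. It is nonzero on a nonempty open set, which completes the proof of Theorem \ref{th:ladder}.

\end{document}
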